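# Locating Deterministic Pushdown Automata in the Wadge Hierarchy by Persistent Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wagner hierarchy orders the ω-regular languages by continuous (Wadge) reducibility, and the position of an automaton in it can be computed. Duparc determined the corresponding hierarchy for deterministic pushdown automata (DPDAs). It has length $\omega^{\omega^2}$, and whether it is decidable was left open. We show that it is. We associate with every parity DPDA a *signature*, a sequence of pairs of ordinals below $\omega^\omega$ that identifies its Wadge degree. The signature can be computed in polynomial space, and deciding Wadge reducibility between two DPDAs is PSPACE-complete. Both bounds adapt to a stack the persistent chains that Fisman, Goldberg and Zimerman introduced for families of DFAs.

## 1 Introduction

Regular languages of infinite words have a canonical scale of complexity, the Wagner hierarchy [14]. One language lies below another if it is its inverse image under a continuous map, that is, if it *Wadge reduces* to it [13]. The position of a deterministic automaton depends on its chains of nested loops and on how these chains reach one another. It can be computed in polynomial time [16].

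For deterministic pushdown automata [2] less is known. Duparc [3] showed that their languages form a hierarchy of length $\omega^{\omega^2}$, against $\omega^\omega$ in the regular case. Its decidability is recorded as open in Finkel's survey [5], and to our knowledge it has remained so. The known algorithms cover parts of the problem. Linna [9] decided whether a Büchi condition suffices for a given DPDA. Löding [10] computed the parity index, which gives only a coarse approximation of the degree. Finkel [4] computed the full degree for automata with one blind counter. The reduction game between two DPDAs involves two stacks, and even equivalence of DPDAs on infinite words is undecidable [1].

Wagner's method does not apply directly, because a run need not repeat a configuration. A period that repeats only the state and the top symbol is also insufficient, since it may bury stack content that was needed later.

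Fisman, Goldberg and Zimerman [6] faced a similar difficulty with families of DFAs. They consider periods that close a loop in two components at once (*duo-normalized* periods). Among these they keep the *persistent* ones, which can be pumped without affecting what follows. The longest alternating chain of persistent periods then equals Wagner's chain length.

We carry this idea over to the stack. Our periods close a loop both on the state and top symbol and on a promise about how that symbol will be popped. Such periods are persistent. Counting alternations between their chains becomes a problem of ordinal arithmetic on a grammar. This yields a polynomial-space algorithm for the Wadge degree of a parity DPDA. We also prove PSPACE-hardness, by forcing one word to pass many DFAs as in [6].

Several other ingredients have precedents. The signature is a transfinite version of Wagner's superchains and derivatives, and it parallels Duparc's operations on sets. The promises come from the classical translation of pushdown automata into grammars. Annotating stacks with summaries is standard in model checking [15]. Gelle and Iván [7] compute ordinals from grammars for a different purpose.

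Section 2 fixes notation. Section 3 defines the signature and proves that it determines the degree. Section 4 expresses it through persistent chains. Section 5 gives the two complexity bounds, and Section 6 concludes. Three proofs appear in the appendix.

## 2 Preliminaries

A DPDA has states $Q$ and stack symbols $\Gamma$, and may use ε-transitions. Each transition has a priority in $\{1,\dots,m\}$. A word is accepted if its run reads all of it and the largest priority seen infinitely often is even. A configuration is a pair $(q,w)$, with the top of the stack on the left.

After standard polynomial-time transformations we may assume the following.

- Every run reads its whole input, and every configuration has a successor. Blocking and ε-divergence are redirected to a rejecting sink.
- A transition leaves the stack unchanged, pops one symbol, or pushes one symbol.
- Pushing $B$ always enters the same state $q_B$. The initial configuration is $c_0=(q_\bot,\bot)$, and $\bot$ is never popped.

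Input words then correspond homeomorphically to the infinite paths from $c_0$ in a finitely branching graph, so we ignore the input letters. *Reachable* means reachable from $c_0$. To compare two automata we take the disjoint union of their graphs.

Ordinal addition is associative and monotone. In its right argument it is strictly monotone and continuous. We adjoin $-\infty$, which absorbs every sum, and $\infty$, which absorbs every other sum.

In a graph with edge weights 0 and 1, the *height* is the least function $h$, with values in the ordinals and $\infty$, such that $h(v)\ge h(v')+i$ for every edge $v\to v'$ of weight $i$. Thus $h(v)\ge\alpha+1$ iff some path of weight-0 edges from $v$, followed by one weight-1 edge, ends at height at least $\alpha$.

### 2.1 The Wadge Hierarchy

For configurations $c,c'$ consider the following game. In each round, Player I extends a path from $c$ by one edge, and Player II extends a path from $c'$ by finitely many edges, possibly none. She wins if her path is infinite and the two paths agree on acceptance. We write $c\le c'$ if she has a winning strategy. For initial configurations this is exactly Wadge reducibility of the languages [13].

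Acceptance ignores finite prefixes. Hence $c\to c'$ implies $c'\le c$. Also, after every round played by a winning strategy, the current configurations are related by $\le$.

For $k\ge1$ and a *sign* $s\in\{0,1\}$, let

$$P_k^s=\{x\in\{1,\dots,k\}^\omega \mid s+k-\limsup x \text{ is even}\}.$$

Its complement is $P_k^{1-s}$. It is recognized by a *flower*, a single state with $k$ loops. None of $P_k^{1-s}$, $P_{k+1}^0$ and $P_{k+1}^1$ reduces to $P_k^s$ [14].

For a set $Y$ of configurations, let $W_k^s(Y)$ contain those $c\in Y$ from which II can *simulate* $P_k^s$ inside $Y$. In this game I plays a word $x$. Player II must build an infinite path from $c$ that stays in $Y$ and is accepting iff $x\in P_k^s$. The game is Borel, hence determined [11]. Every configuration visited by a winning strategy again lies in $W_k^s(Y)$.

## 3 The Signature: A Robust Measure on DPDAs

We count how often II can alternate between simulating $P_k^0$ and $P_k^1$. Given $Y$ and $k$, define

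$$Z_0^s=Y,\qquad Z^s_{\alpha+1}=W_k^s(Z_\alpha^{1-s}),\qquad Z^s_\lambda=\bigcap_{\alpha<\lambda}Z^s_\alpha\quad(\lambda\text{ a limit}),$$

and put $Y^{(\alpha)}=Z^0_\alpha\cap Z^1_\alpha$. By induction these sequences decrease. A strategy witnessing $c\in Z^s_{\alpha+1}$ stays in $Z^{1-s}_\alpha\cap Z^s_{\alpha+1}$, so

$$Z^s_{\alpha+1}=W_k^s(Y^{(\alpha)}).\tag{1}$$

**Definition 1 (Signature).** Let $c$ be a configuration and let $Y_m$ be the set of all configurations. For $k=m,m-1,\dots,1$, form the sets $Z^s_\alpha$ from $Y_k$ and $k$, and let $N_k^s$ be the largest $\alpha$ with $c\in Z^s_\alpha$. If $N_k^0\ne N_k^1$, stop. Otherwise the pair is *balanced*, and we continue with $Y_{k-1}=Y_k^{(N_k^0)}$. The *signature* of $c$ is the resulting sequence of pairs $(N^0_k,N^1_k)$.

The set $Y_k$ depends on $c$ only through the preceding pairs. Increasing $m$ only prepends pairs $(0,0)$.

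**Claim 2.** The ordinals $N_k^0,N_k^1$ exist and differ by at most one.

**Example 3.** Consider a DPDA that pushes while it reads $a$, and rejects $a^\omega$. After the first $b$ it uses two states, one accepting and one rejecting, each of which loops on $a$. Every further $b$ pops a symbol and switches between them, until only $\bot$ remains.

No configuration can simulate $P_2^s$. In the second phase the number of possible alternations is finite, but it grows with the stack. So for $k=1$ the reachable part of $Y^{(\omega)}$ is the first phase, whose only infinite path rejects. The signature is $(0,0),(\omega,\omega+1)$.

**Theorem 4 (Robustness).** We have $c\le c'$ iff the two signatures are equal or, at the first level where they differ, the pair of $c$ is componentwise at most the pair of $c'$.

The proof uses the following notion. A set $Y$ is a *cut* if it is upward closed under $\le$, and $c\le c'$ whenever $c\notin Y$ and $c'\in Y$. Upward closed sets are closed under predecessors.

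**Lemma 5.** Let $Y$ be a cut.

(a) $W_k^s(Y)$ is upward closed.

(b) If $c\notin W_k^{1-s}(Y)$ and $c'\in W_k^s(Y)$, then $c\le c'$.

*Proof.* (a) Compose a simulation from $c$ with a strategy for $c\le c'$. After each round the configuration reached from $c'$ is above one in $Y$. So it and its predecessors lie in $Y$.

(b) If $c\notin Y$, use that $Y$ is a cut. Otherwise I has a winning strategy against simulating $P_k^{1-s}$ from $c$. In the game for $c\le c'$, Player II feeds her opponent's path to this strategy and obtains a word $x$. She answers by simulating $P_k^s$ on $x$ from $c'$ inside $Y$.

If the opponent stays in $Y$, his path accepts iff $x\notin P_k^{1-s}$, which holds iff hers accepts. If he leaves $Y$, she is still in $Y$, and she switches to a strategy given by the cut property. ∎

It follows that $W^0_k(Y)\cap W^1_k(Y)$ is a cut. Intersections of cuts are cuts. By (1), all the sets $Y_k$ and $Y_k^{(\alpha)}$ are therefore cuts, and all the sets $Z^s_\alpha$ are upward closed.

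*Proof of Theorem 4.* At the first differing level both signatures use the same $Y_k$. So the condition is necessary, by upward closure.

For sufficiency, let $k$ be the first differing level, or the last level if the signatures are equal. Let $(N^0,N^1)\le(M^0,M^1)$ be the pairs of $c$ and $c'$ there, and let $\alpha=\min(N^0,N^1)$. There are three cases.

1. Both $M^s$ exceed $\alpha$. Then the cut $Y_k^{(\alpha+1)}$ contains $c'$ but not $c$.
2. $M^s=\alpha+1$ and $M^{1-s}=\alpha$. Then $N^{1-s}=\alpha$, and Lemma 5(b) applies to $Y_k^{(\alpha)}$ by (1).
3. All four ordinals equal $\alpha$. Then $k=1$, both configurations lie in $Y_0$, and $c\notin W_1^0(Y_0)\cup W_1^1(Y_0)$. So no infinite path from $c$ stays in $Y_0$. Player II waits until I leaves this cut. ∎

Section 5 shows that all entries are below $\omega^\omega$. The next proposition then says how to read the position in the hierarchy from the signature.

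**Proposition 6.** Let $(b_m,\dots,b_1)$ be a tuple of ordinals below $\omega^\omega$ whose last nonzero entry is a successor, $b_k=\alpha+1$. It gives rise to three signatures of DPDAs. Two consist of the pairs $(b_i,b_i)$ for $i>k$, followed by $(\alpha+1,\alpha)$ or $(\alpha,\alpha+1)$. The third consists of all the pairs $(b_i,b_i)$. Every signature with entries below $\omega^\omega$ is of one of these forms.

Each tuple thus names two dual degrees and their join. Up to leading zeros, the tuples have lexicographic order type $\omega^{\omega^2}$, in agreement with [3].

## 4 Persistent Chains on a Stack

Fix a level $k$ of the signature of $c_0$. Let $R$ be the reachable part of $Y_k$. For $c\in R$, let $g^s(c)$ be the largest $\alpha$ with $c\in Z^s_\alpha$, and put $g^s=-\infty$ outside $R$. These functions do not increase along edges between reachable configurations, and $g^s(c_0)=N_k^s$.

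A *typing* of $R$ is a map $\tau$ from the stacks of reachable configurations to a finite set of *types*, with three properties:

- $\tau(w)$ determines the top symbol of $w$.
- $\tau(Bw)$ is determined by $\tau(w)$ and $B$. We write it as $\tau(w)\cdot B$.
- For reachable $(q,w)$, membership in $R$ depends only on $q$ and $\tau(w)$.

At level $m$ the top symbol is a typing. Lemma 13 supplies typings for the lower levels. For now we fix one.

### 4.1 Promises and Periods

We define a grammar with two kinds of symbols.

- A *closed* symbol $[q,A,p,d]$ exists if some path from $(q,A)$ to $(p,\varepsilon)$ has largest priority $d$. It promises to pop $A$ in this way. We call $d$ its *bound*.
- An *open* symbol $\langle q,t\rangle$ exists if $t=\tau(w)$ for some $(q,w)\in R$. It promises never to pop the top of $w$.

A transition of priority $\pi$ from state $q$ with top symbol $A$ gives the following rules, all of priority $\pi$. Here $t$ ranges over the types with top symbol $A$, and a rule is included only if all its symbols exist.

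| Transition | Rules |
|---|---|
| pop, entering $p$ | $[q,A,p,\pi]\to\varepsilon$ |
| stack unchanged, entering $r$ | $[q,A,p,\max(\pi,d)]\to[r,A,p,d]$ and $\langle q,t\rangle\to\langle r,t\rangle$ |
| push $B$ | $[q,A,p,\max(\pi,d,d')]\to[q_B,B,r,d]\,[r,A,p,d']$, $\ \langle q,t\rangle\to[q_B,B,r,d]\,\langle r,t\rangle$, and $\langle q,t\rangle\to\langle q_B,t\cdot B\rangle$ |

Derivations, written $\Rightarrow$, always rewrite the leftmost symbol. A *lift* of a reachable configuration $(q_1,A_1\cdots A_nw)$, where $n\ge0$ and $(q_{n+1},w)\in R$, is a word

$$[q_1,A_1,q_2,d_1]\cdots[q_n,A_n,q_{n+1},d_n]\,\langle q_{n+1},\tau(w)\rangle .$$

A reachable configuration has finitely many lifts, and it has one iff it lies in $R$. The rules give three facts.

**(L1)** A derivation step from a lift of $c$ yields a lift of a successor of $c$, along an edge of the same priority.

**(L2)** If $c$ is reachable, $c\to c'$, and $y$ lifts $c'$, then some lift of $c$ derives $y$ in one step of the same priority. For a pop, prepend a closed symbol to $y$. Otherwise apply a rule backwards to its first one or two symbols. An open symbol needed here exists because $R$ is closed under reachable predecessors.

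**(L3)** Every closed symbol can be erased, and every derivation erasing it has its bound as largest priority. It derives only closed symbols, whose bounds are at most its own.

**Definition 7 (Persistent chain).** A *period* of a symbol $X$ is a nonempty derivation $X\Rightarrow X\gamma$. Its priority is the largest one it uses. A *persistent chain* consists of periods $\ell_1,\dots,\ell_k$ of symbols $X_1,\dots,X_k$ such that:

- their priorities $d_1<\dots<d_k$ alternate in parity;
- $X_{j-1}$ is leftmost at some point of $\ell_j$, for $1<j\le k$.

We then call $X_k$ an *$s$-base*, where $s=d_k\bmod 2$.

The residue $\gamma$ of a period consists of closed symbols, and is empty if $X$ is open. It can therefore be erased, which is why periods are persistent.

Form a weighted graph on pairs $(s,x)$, where $x$ is a word of symbols. A derivation step $x\to y$ gives edges $(s,x)\to(s,y)$ of weight 0. If $x$ begins with an $s$-base, there is an edge $(s,x)\to(1-s,x)$ of weight 1. Let $h^s(x)$ be the height of $(s,x)$.

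**Theorem 8 (Correspondence with persistent chains).** For every $c\in R$,

$$g^s(c)=\max\{h^s(x)\mid x\text{ is a lift of }c\}.$$

### 4.2 Proof of the Correspondence

We need three lemmas. For a word $x$ of closed symbols, let $e^{s,s'}(x)$ be the height of $(s,x)$ in the subgraph of vertices that can reach $(s',\varepsilon)$. It is $-\infty$ if $(s,x)$ is outside that subgraph.

**Lemma 9 (Additivity).** If $x$ consists of closed symbols, then

$$h^s(xy)=\max_{s'}\big(h^{s'}(y)+e^{s,s'}(x)\big).$$

If $y$ also does, then

$$e^{s,s''}(xy)=\max_{s'}\big(e^{s',s''}(y)+e^{s,s'}(x)\big).$$

**Lemma 10 (Pumping a chain).** If $X$ is an $s$-base, then II can simulate $P_k^s$ by a derivation from $X$. She can do so such that every word she visits derives a word $X\gamma$ with $\gamma$ consisting of closed symbols.

*Proof.* Take a chain with $X_k=X$. For $j>1$ write $\ell_j=\ell_j'\ell_j''$, where $X_{j-1}$ is leftmost after $\ell'_j$.

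Suppose that this occurrence of $X_{j-1}$ has meanwhile been rewritten to $X_{j-1}\gamma$. We can still perform $\ell''_j$ and end with $X_j$ leftmost, using priorities at most $d_j$. Indeed, if $\ell''_j$ does not erase the occurrence, then $\gamma$ is never exposed. If it does, then by (L3) the bound of $X_{j-1}$ and all bounds in $\gamma$ are at most $d_j$. We then erase $\gamma$ as soon as it is exposed.

Player II starts with $\ell'_k\cdots\ell'_2$ and answers a letter $i$ with

$$\ell_1\,\ell''_2\cdots\ell''_i\;\;\ell_i\;\;\ell'_i\cdots\ell'_2 .$$

By induction on $j$, what she does between $\ell'_j$ and the matching $\ell''_j$ is a sequence of periods of $X_{j-1}$. So the answer can be performed. Its largest priority is $d_i\equiv s+k-i\pmod 2$, and hence she wins. At any point she could finish her answer and perform $\ell_1\ell''_2\cdots\ell''_k$, reaching a word $X\gamma$. ∎

For the converse we use nested repetitions, as in [14] and [6]. Let $n$ be the number of grammar symbols. A *$j$-nest of priority $d$* is a finite path with $n+1$ marked positions such that:

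- from each mark up to the last one, the stack is never shorter than at that mark;
- between consecutive marks the largest priority is $d$;
- if $j>1$, each stretch between consecutive marks contains a $(j-1)$-nest whose priority has the opposite parity.

**Lemma 11.** If $c\in W_k^s(Y)$, then some finite path from $c$ inside $Y$ contains a $k$-nest whose priority has parity $s$.

*Proof.* Fix a winning strategy. We show by induction on $j$ that I can extend any finite play, using letters at most $j$, so that the new part of II's path contains a $j$-nest of parity $s+k-j$.

Let I alternate forever between such an extension for $j-1$ (none if $j=1$) and the letter $j$. The largest priority $d$ recurring on II's path has parity $s+k-j$. Her path has infinitely many positions after which the stack never becomes shorter. Choose $n+1$ of them, after the last priority above $d$ and sufficiently far apart. They mark a $j$-nest, which is completed in finitely many rounds. ∎

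*Proof of Theorem 8.* We show by induction on $\alpha$, for both signs, that $c\in Z^s_\alpha$ iff some lift $x$ of $c$ has $h^s(x)\ge\alpha$. This is clear for $0$. It passes to limits because $c$ has finitely many lifts.

Suppose $h^s(x)\ge\alpha+1$. Then $x\Rightarrow Xy$, where $X$ is an $s$-base and $h^{1-s}(Xy)\ge\alpha$. Player II follows this derivation and then applies Lemma 10. Every word she visits derives some $X\gamma y$.

We claim that $h^{1-s}(X\gamma y)\ge h^{1-s}(Xy)$. If $X$ is open, then $\gamma$ is empty. If $X$ is closed, then $h^{s'}(\gamma y)\ge h^{s'}(y)$ for both signs $s'$, because $\gamma$ can be erased, and Lemma 9 gives the claim. By (L1) and induction, her strategy projects to a simulation inside $Z^{1-s}_\alpha$. So $c\in Z^s_{\alpha+1}$.

Conversely, suppose $c\in Z^s_{\alpha+1}$. Lemma 11 gives a path that contains a $k$-nest of parity $s$ and ends in $Z_\alpha^{1-s}$. By induction its endpoint has a lift $y$ with $h^{1-s}(y)\ge\alpha$. Use (L2) to lift the whole path backwards to a derivation $x\Rightarrow y$.

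Two marks of the nest have the same leftmost symbol $X_k$. The stack does not drop below the first of them, so the derivation between them is a period of $X_k$. This period contains a $(k-1)$-nest, to which we apply the same argument. Continuing gives a persistent chain. Its priorities increase strictly because its periods are nested and have alternating parities.

Thus $x\Rightarrow y$ passes through a word that begins with an $s$-base. Hence $h^s(x)\ge h^{1-s}(y)+1\ge\alpha+1$. ∎

## 5 Computing the Position in the Hierarchy

### 5.1 An Algorithm in Polynomial Space

Ordinals are written in Cantor normal form, with binary coefficients. Call a typing *efficient* if its types have polynomial length and three things can be computed in polynomial space: $\tau(\bot)$, the update $t\cdot B$, and membership in $R$.

**Lemma 12.** Given an efficient typing, one can compute in polynomial space $e^{s,s'}(X)$ for closed symbols $X$ and $h^s(H)$ for open symbols $H$. The ordinals among these values are below $\omega^\omega$ and have polynomial size.

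*Proof.* The closed symbols and their rules are found in polynomial time by the usual saturation. The rules of an open symbol are obtained from the typing.

*Bases.* Form a graph on the symbols. A rule $X\to X'$ or $X\to X'X''$ gives an edge from $X$ to $X'$ with the priority of the rule. A rule $X\to X'X''$ also gives an edge from $X$ to $X''$, which stands for erasing $X'$. Its priority is the larger of the rule's priority and the bound of $X'$. We say that this edge *passes* every symbol reachable from $X'$.

By (L3), periods correspond to nonempty closed walks of the same priority. A symbol can be leftmost during such a period iff the walk visits or passes it. So a chain can be guessed one walk at a time, and bases are recognizable in polynomial space by Savitch's theorem [12].

*Closed symbols.* Another saturation finds which values $e^{s,s'}(X)$ differ from $-\infty$. Treat these as unknowns, each at least $0$, subject to

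$$\begin{aligned}
e^{s,s'}(X)&\ge e^{s,s'}(X') &&\text{for each rule }X\to X',\\
e^{s,s''}(X)&\ge e^{s',s''}(X'')+e^{s,s'}(X') &&\text{for each rule }X\to X'X'',\\
e^{s,s'}(X)&\ge e^{1-s,s'}(X)+1 &&\text{if $X$ is an $s$-base.}
\end{aligned}$$

Inequalities that mention a value $-\infty$ are omitted. The true values satisfy the system by Lemma 9. Any solution, extended to words by the formula of that lemma, satisfies the inequalities defining height. So we need the least solution.

Process the strongly connected components of the dependency graph bottom-up. All unknowns in a component $C$ have the same value $\xi$. Let $\mu$ be the maximum of $0$ and the following terms, taken over the inequalities for $C$:

- every right-hand side with no unknown in $C$;
- $\beta\cdot\omega$, for every right-hand side $\beta+\xi$ whose left summand $\beta$ comes from outside $C$.

For an ordinal $\xi$, the inequality $\xi\ge\beta+\xi$ is equivalent to $\xi\ge\beta\cdot\omega$. Thus $\xi\ge\mu$, and $\mu$ satisfies the inequalities of these two kinds. The remaining ones have the form $\xi\ge\xi+\eta$, where $\eta$ is a known value or $\xi$ itself. If one of them fails for $\xi=\mu$, it fails for every larger ordinal, and $\xi=\infty$. Otherwise $\xi=\mu$.

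Each component applies at most one addition or one multiplication by $\omega$ to earlier values. So exponents are polynomially bounded, and coefficients have polynomially many bits.

*Open symbols.* In the same way, the values $h^s(H)$ are the least solution of

- $h^s(H)\ge h^s(H')$ for each rule $H\to H'$;
- $h^s(H)\ge h^{s'}(H')+e^{s,s'}(X)$ for each rule $H\to XH'$;
- $h^s(H)\ge h^{1-s}(H)+1$ if $H$ is an $s$-base.

View these as weighted edges in a graph on the pairs $(s,H)$. All the values $h^s(H)$ are ordinals by Theorem 8, so every edge on a cycle has weight $0$. Hence $h^s(H)$ is the largest weight of a simple path from $(s,H)$, with the weights added from last to first.

Such a path has at most exponential length, so its weight has polynomial size. We can guess a path of at most this length while keeping the sum, and maximize in polynomial space. ∎

The configuration $c_0$ has a single lift, so Lemma 12 computes $(N_k^0,N_k^1)$. Suppose that both entries equal $N$. The next level uses

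$$R'=\{c\in R\mid g^0(c)=g^1(c)=N\}.$$

The functions $g^s$ may take infinitely many values, so a type cannot record them. It suffices to record which ways of popping the top symbol still attain $N$.

**Lemma 13.** From a typing $\tau$ of $R$ one obtains a typing of $R'$ whose types have $4|Q|$ additional bits. Its operations use polynomial work space and calls to the operations of $\tau$.

*Proof.* Let $E_A(q,s;p,s')=\max_d e^{s,s'}([q,A,p,d])$. Symbols that do not exist have value $-\infty$. Theorem 8 and Lemma 9 give, for reachable $(q,Aw)$,

$$g^s(q,Aw)=\max\Big\{h^s(\langle q,\tau(Aw)\rangle),\ \max_{p,s'}\big(g^{s'}(p,w)+E_A(q,s;p,s')\big)\Big\}.\tag{2}$$

Write $E^*_A(s,p,s')=E_A(q_A,s;p,s')$, and define

$$T(Aw)=\{(s,p,s')\mid g^{s'}(p,w)+E^*_A(s,p,s')=N\},\qquad T(\bot)=\emptyset .$$

If $Aw$ is the stack of a reachable configuration, then $(q_A,Aw)$ is reachable. So all these sums are at most $N$. Strict monotonicity on the right gives, for every $\eta\le E^*_A(s,p,s')$,

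$$g^{s'}(p,w)+\eta=N\iff (s,p,s')\in T(Aw)\ \text{ and }\ \eta=E^*_A(s,p,s').\tag{3}$$

We show that $(\tau,T)$ is a typing of $R'$.

*Membership.* If $(q,Aw)$ is reachable, there is a path from $(q_A,A)$ to $(q,A)$. Lifting it backwards with closed symbols, as in (L2), gives $E_A(q,s;p,s')\le E^*_A(s,p,s')$. By (2) and (3), $g^s(q,Aw)=N$ iff one of the following holds:

- $h^s(\langle q,\tau(Aw)\rangle)=N$;
- some $(s,p,s')\in T(Aw)$ satisfies $E_A(q,s;p,s')=E^*_A(s,p,s')$.

*Update.* If $BAw$ is the stack of a reachable configuration, there is a path from $(q_A,A)$ to $(q_B,BA)$. Lifting it backwards and applying Lemma 9 gives

$$E_A(r,s'';p,s')+E^*_B(s,r,s'')\le E^*_A(s,p,s').\tag{4}$$

If $E_B^*(s,r,s'')=-\infty$, then $(s,r,s'')\notin T(BAw)$. Otherwise $(r,Aw)$ is reachable, and we substitute (2) for $g^{s''}(r,Aw)$ in the definition of $T(BAw)$. By (3), $(s,r,s'')\in T(BAw)$ iff one of the following holds:

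- $h^{s''}(\langle r,\tau(Aw)\rangle)+E^*_B(s,r,s'')=N$;
- (4) is an equality for some $(s,p,s')\in T(Aw)$.

Both tests depend on $Aw$ only through $\tau(Aw)$ and $T(Aw)$. Lemma 12 supplies all the values they use. ∎

**Theorem 14.** The signature of a parity DPDA has entries below $\omega^\omega$, has polynomial size, and can be computed in polynomial space.

*Proof.* Start with the typing by top symbols, and apply Lemmas 12 and 13 for $k=m,\dots,1$. Every type consists of a stack symbol and at most $4m|Q|$ bits. The procedures of each level use work space bounded by one fixed polynomial, and call those of the preceding level. There are at most $m$ levels, so the total space is polynomial. ∎

### 5.2 Hardness

The polynomial-space bound is tight. The signature can require both signs to be available from the same configuration, and this lets us test one stack against many automata.

**Theorem 15.** Deciding whether the language of a deterministic finite parity automaton Wadge reduces to the language of a parity DPDA is PSPACE-hard.

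*Proof.* We reduce from nonemptiness of the intersection of DFAs $D_1,\dots,D_n$, which is PSPACE-complete [8]. Let $K_j=n+3-j$ for $1\le j\le n+1$. The DPDA has the following parts, and input letters choose among the options.

- The initial state pushes letters with priority 1, and may at any time move to $t_{n+1}$.
- State $f_j^s$ is a flower for $P^s_{K_j}$, and $t_j$ is a flower for $P^0_{K_j}$. For $j>1$, state $f_j^s$ has an exit to $u_{j-1}$, and $t_j$ has an exit to $v_{j-1}$.
- State $u_j$ moves to $f_j^0$ or to $f_j^1$.
- State $v_j$ either moves to $t_j$ or starts a test. The test pops the stack content $x$ while running $D_j$ on it. It ends in $f_j^1$ if $D_j$ accepts $x$, and in a rejecting sink otherwise.

Only the initial state and the tests change the stack. Let $V_0$ be the set of all configurations, and put $U_j^s=W^s_{K_j}(V_{j-1})$ and $V_j=U_j^0\cap U_j^1$. The sets $V_j$ are cuts by Lemma 5. We prove two statements by induction on $j$.

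(i) A flower configuration of index $j$ and sign $s$ is not in $U_j^{1-s}$. It is in $U_j^s$ iff $j=1$ or its exit leads into $V_{j-1}$.

(ii) For $j\le n$, no infinite path from $(u_j,x\bot)$ or $(v_j,x\bot)$ stays in $V_j$. The first configuration is always in $V_j$. The second is in $V_j$ iff $D_1,\dots,D_j$ accept $x$.

For (i), a simulation inside $V_{j-1}$ cannot take the exit, by (ii) for $j-1$. So it exists exactly when its sign is $s$ and the flower configuration lies in $V_{j-1}$. The latter is automatic for $j=1$, and it holds if the exit leads into $V_{j-1}$.

Conversely, let $j>1$ and let the flower configuration lie in $V_{j-1}$. Since $K_j<K_{j-1}$, a simulation of either $P^0_{K_{j-1}}$ or $P^1_{K_{j-1}}$ must take the exit in some play. So the exit leads into $U^0_{j-1}\cap U^1_{j-1}=V_{j-1}$.

For (ii), every infinite path from either configuration meets the sink or a flower of index $j$. None of these is in $V_j$, and the sink is in neither $U_j^s$. So the configuration lies in $U_j^s$ iff one of the index-$j$ flower configurations it reaches does. By (i) and induction, $f_j^s$ always supplies sign $s$. State $t_j$ supplies sign 0 iff $D_1,\dots,D_{j-1}$ accept $x$. The test reaches $f_j^1$ iff $D_j$ accepts $x$. This proves (ii).

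The pushing loop alone cannot simulate $P_2^0$. So $c_0\in U^0_{n+1}$ iff $(t_{n+1},x\bot)\in U^0_{n+1}$ for some $x$. By (i) and (ii), this holds iff the intersection is nonempty.

Finally, $(f^0_{n+1},\bot)$ lies in $U^0_{n+1}\setminus U^1_{n+1}$. By Lemma 5, $(f^0_{n+1},\bot)\le c_0$ iff $c_0\in U^0_{n+1}$. The states reachable from $f^0_{n+1}$ never use the stack, so they form the required finite automaton. ∎

Theorems 4, 14 and 15 together give the following.

**Corollary 16.** The Wadge degree of a parity DPDA is computable in polynomial space. Wadge reducibility between parity DPDAs is PSPACE-complete.

## 6 Discussion

The Wadge hierarchy of deterministic context-free ω-languages is effective, although equivalence of these languages is undecidable. The algorithm never runs two stacks together. It computes a complete invariant of each automaton separately and compares the results. DPDAs with Muller acceptance translate effectively into parity DPDAs, so decidability covers them as well.

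The lower bound uses an unbounded number of priorities, and we do not determine the complexity when this number is fixed. The proof of Theorem 4 does not use the stack. It may therefore be a starting point for higher-order pushdown automata, where a replacement for Lemma 12 would be needed.

## References

1. S. Böhm, S. Göller, S. Halfon, P. Hofman. On Büchi one-counter automata. STACS 2017.
2. R. S. Cohen, A. Y. Gold. ω-computations on deterministic pushdown machines. *J. Comput. Syst. Sci.* 16, 1978.
3. J. Duparc. A hierarchy of deterministic context-free ω-languages. *Theor. Comput. Sci.* 290, 2003.
4. O. Finkel. An effective extension of the Wagner hierarchy to blind counter automata. CSL 2001.
5. O. Finkel. Topological complexity of context-free ω-languages: a survey. LNCS 8001, 2014.
6. D. Fisman, E. Goldberg, O. Zimerman. A robust measure on FDFAs following duo-normalized acceptance. MFCS 2024.
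7. K. Gelle, S. Iván. The ordinal generated by an ordinal grammar is computable. *Theor. Comput. Sci.* 793, 2019.
8. D. Kozen. Lower bounds for natural proof systems. FOCS 1977.
9. M. Linna. A decidability result for deterministic ω-context-free languages. *Theor. Comput. Sci.* 4, 1977.
10. C. Löding. Decision problems for deterministic pushdown automata on infinite words. AFL 2014.
11. D. A. Martin. Borel determinacy. *Ann. of Math.* 102, 1975.
12. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.* 4, 1970.
13. W. W. Wadge. *Reducibility and Determinateness on the Baire Space.* PhD thesis, Berkeley, 1983.
14. K. Wagner. On ω-regular sets. *Information and Control* 43, 1979.
15. I. Walukiewicz. Model checking CTL properties of pushdown systems. FSTTCS 2000.
16. T. Wilke, H. Yoo. Computing the Wadge degree, the Lifschitz degree, and the Rabin index of a regular language of infinite words in polynomial time. TAPSOFT 1995.

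## A Omitted Proofs

**Proof of Claim 2.** First, $c\notin W^s_{k+1}(Y_k)$ for both signs. For $k=m$ this holds because there are only $m$ priorities. For smaller $k$ it follows from (1) and the maximality of $N_{k+1}^s$.

The decreasing sequence $Y_k^{(\alpha)}$ stabilizes at a set $Z$ with $Z=W^0_k(Z)\cap W^1_k(Z)$. Suppose $c\in Z$. Among the configurations reachable from $c$ inside $Z$, choose $z$ to minimize the largest priority $d$ that can still be reached inside $Z$. Every configuration reachable from $z$ inside $Z$ can then reach priority $d$ there, and no larger one.

Let $s=d\bmod2$. Player II moves to $z$. She answers each letter $k+1$ by walking through an edge of priority $d$. Between such letters she runs a fresh simulation of $P_k^{1-s}$ inside $Z$. This simulates $P^s_{k+1}$ inside $Y_k$, a contradiction.

Hence $c$ leaves some $Y_k^{(\alpha)}$, and by (1) it leaves both sequences $Z^s_\alpha$. These sequences are continuous at limits, so the largest indices exist. They differ by at most one because $Z^s_{\alpha+1}\subseteq Z^{1-s}_\alpha$. ∎

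**Proof of Proposition 6.** For a tuple $a=(a_m,\dots,a_k)$, let $Y[a]$ be the cut obtained after the balanced pairs $(a_i,a_i)$. Trailing zeros do not change it.

By Claim 2, a signature ending in an unbalanced pair has one of the first two forms. Suppose that the signature of $c$ is balanced throughout, with tuple $b$. Then no infinite path from $c$ stays in $Y[b]$, so $b$ is not the zero tuple.

If the last nonzero entry $b_k$ were a limit, then $Y[b]$ would be the decreasing intersection of the sets $W_k^0(Y[b_m,\dots,b_{k+1},\beta])$ for $\beta<b_k$. Every member of such a set has a successor in it. By finite branching the same would hold for $Y[b]$, giving an infinite path. So $b_k$ is a successor.

For realizability, store a tuple $a=(a_m,\dots,a_k)$ on the stack as its Cantor normal form terms. Each term is tagged with its index, and the least significant term is on top. Only finitely many stack symbols are needed below a given tuple.

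To *enter* $(a,s)$, pop the top term, say $\omega^j$ with index $i$, and start a flower for $P^s_k$. If $j>0$, each loop of the flower pushes $\omega^{j-1}$ with index $i$. At any time the automaton may exit and enter $(a',s')$. Here $s'$ is either sign, and $a'=(a_m,\dots,a_{i+1},\beta)$ is the current stack content. If $a$ is zero, there is no exit.

We show by lexicographic induction that each configuration $c$ of this flower has the pairs $(a_l,a_l)$ for $l>k$, followed by $N_k^s=a_k+1$ and $N_k^{1-s}=a_k$. For the zero tuple this follows from the facts about flowers in Section 2.1. Otherwise, the exits reachable from $c$ have both signs, and the supremum of their values $\beta+1$ is $a_i$. By induction, $c\in Y[a]$ and no exit lies in $Y[a]$. So $c\in W^s_k(Y[a])\setminus W^{1-s}_k(Y[a])$.

For $l>k$, a simulation of $P_l^0$ or $P_l^1$ inside $Y[a_m,\dots,a_l]$ would have to take an exit. If $l>i$, the signature of that exit forbids it. If $l\le i$, the cut equals $Y[a]$ and contains no exit. This completes the induction.

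Taking $a=(b_m,\dots,b_{k+1},\alpha)$ realizes the first two signatures. A state that moves to either $(a,0)$ or $(a,1)$ realizes the third. ∎

**Proof of Lemma 9.** We prove the first formula. The second has the same proof inside the subgraph of vertices that can reach $(s'',\varepsilon)$.

For "$\ge$", we show by induction on $\xi$ that $e^{s,s'}(x)\ge\xi$ implies $h^s(xy)\ge h^{s'}(y)+\xi$. For $\xi=0$, the vertex $(s,xy)$ reaches $(s',y)$. At a successor, follow the witnessing path from $(s,x)$ with $y$ appended. At a limit, use continuity of addition on the right.

For "$\le$", we show by induction on $\xi$ that $h^s(xy)\ge\xi$ implies that the right-hand side is at least $\xi$. For $\xi=0$ this holds because $x$ can be erased, so $e^{s,s}(x)\ge0$. Limits are immediate.

For $\xi+1$, take a witnessing path up to its first weight-1 edge. If $x$ is erased before that edge, then $h^s(y)\ge\xi+1$, which suffices. Otherwise the edge ends at some $(1-s,x'y)$ with $x\Rightarrow x'$. By induction, $h^{s'}(y)+e^{1-s,s'}(x')\ge\xi$ for some $s'$. Since $e^{s,s'}(x)\ge e^{1-s,s'}(x')+1$, the claim follows. ∎
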